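# A sublinear-time, constant-memory algorithm for planar backbones

Claude

*Autonomous unpublished manuscript*

**Abstract.** An algorithm is introduced that identifies two-dimensional percolation backbones without marking any site. Given read-only access to the random order in which the $n=L^2$ sites of a triangular lattice are occupied, it finds the first moment of spanning and lists the backbone and its red bonds exactly. For any fixed $\varepsilon>0$ it uses a constant number of memory words and runs in time $L^{7/4+\varepsilon}$, both on average and with high probability. The best previous time exponent was $91/48$, and previous fast methods store information at every site they visit.

## 1. Introduction

When the sites of a lattice are occupied in random order, a path eventually joins two bus bars placed on opposite sides. The backbone is the union of all self-avoiding paths between the bars, and the red bonds are those common to all these paths. Moukarzel [1] gave a matching algorithm that finds the first spanning moment, the backbone and the red bonds. Its measured time in two dimensions is $n^{1.07}$, and its memory is of order $n$.

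Faster methods exist at a given density. Tarjan's search [2] is linear, and there are planar linear-time methods [3]. Grassberger's algorithm [4] visits only the cluster, and takes time $L^{91/48}$ at criticality. The closest work to ours is the wall follower of Akhunzhanov, Eserkepov and Tarasevich [5], which skips the interior of dangling ends. Its cost was estimated to lie between order $\sqrt n$ and order $n$, with no exponent determined at criticality. Hull walks [6] take time $L^{7/4}$ but give only the outer boundary, and the usual sweep for the threshold [7] is linear.

All these backbone algorithms keep marks on sites, and Ref. [5] names storage as a limitation of every available graph-based method. Space-efficient versions of Tarjan's search still use order $n$ bits [8]. Logarithmic space is possible through Reingold's connectivity algorithm [9], but only in a large polynomial time.

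Here both costs are reduced. Time falls to $n^{7/8+\varepsilon}$, including the search for the threshold, and working memory falls to $O(\log L)$ bits, the order needed to hold one address. The new algorithmic ingredient is a very small cache for recognising faces. It gives a deterministic worst-case bound on plane graphs (Theorem 1), which arm estimates then turn into the percolation result (Theorem 2).

Two ideas are borrowed. Recognising dangling ends from the faces around them goes back to Refs. [3,5]. Traversing a whole subdivision without marks, by means of one distinguished edge per face and two-way walks, is due to de Berg et al. [10] and Bose and Morin [11]. Their traversal does not separate a backbone from its dangling ends.

The results concern two dimensions with free lateral boundaries. No simulations are reported.

## 2. The labelling algorithm

Let $G$ be a finite connected simple graph drawn in the plane with straight non-crossing edges. Two *terminals* $s,t$ are joined by a fictitious edge $w$, and the outer face lies to the left of $w$ directed from $s$ to $t$. All other vertices have degree at most $\Delta$. Constants in Sections 2 and 3 depend only on $\Delta$.

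Each edge gives two *darts*, one in each direction. For a dart $a$, let $\bar a$ be its reverse, $\tau a$ the next dart clockwise around its tail, and $F(a)$ the face on its left. The dart that follows $a$ around $F(a)$ is $\phi a=\tau\bar a$. In particular,
$$F(\tau a)=F(\bar a).$$
The *length* of a face is its number of darts.

Call a dart *forward* if it starts at the lexicographically smaller end of its edge. Order the edges by this smaller end and then by slope, with vertical edges last. Order the darts by their edges, with the forward dart first. The *label* $\lambda(a)$ is the smallest dart of $F(a)$. Two darts have the same label exactly when they belong to the same face.

The graph is read-only and the output is a write-only stream. A dart fits in one word. Evaluating $\bar a$ or $\tau^{\pm1}a$, or comparing two darts, takes constant time.

Fix an integer $b\ge2$. The cache consists of lists numbered $j=0,1,\dots$, each created when first needed and holding at most two pairs (dart, label). A *query* for $\lambda(a)$ is answered as follows.

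1. In round $i=1,2,\dots$, inspect $\phi^{i-1}a$ and $\phi^{-(i-1)}a$. If either is in the cache, copy its label and stop walking. If the two walkers have covered the face, take the smallest dart seen and stop walking.
2. Let $\kappa$ be the number of rounds used, called the *cost*. Insert $(a,\lambda(a))$ in every list $j$ with $b^j<\kappa$. Each list keeps only its two latest entries.

The answer is always correct, and its cost is at most the length of the face. The cost is at most $m$ whenever a cached dart lies fewer than $m$ steps from $a$ along the face.

## 3. Backbone identification

Let $B$ be the block (biconnected component) of $G$ that contains $w$. If $s$ and $t$ are connected in $G-w$, then $B-w$ is the backbone. Otherwise $B$ consists of $w$ alone. Define
$$H=\text{total length of the faces of $G$ that have a vertex of $B$ on their boundary}.$$
Faces inside a dangling end do not contribute to $H$ unless they touch the backbone.

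The *spanning test* walks once around the outer face. It meets both darts of $w$ exactly when $w$ is a bridge, that is, when there is no backbone. For the rest of this section we assume that there is one. Then $B$ is biconnected, so each of its faces is bounded by a simple cycle.

### 3.1 Local rules

For a dart $c$ of $B$ with tail $v$, let $\sigma c$ be the next dart **of $B$** clockwise around $v$.

**Lemma 1.** *Let $f$ be a face of $B$. All darts of $B$ with $f$ on their left belong to one face $F\subset f$ of $G$. Moreover, for $c$ and $v$ as above:*

*(a) $\sigma c$ is the last of the darts $\tau c,\tau^2c,\dots,c$ that has label $\lambda(\tau c)$;*

*(b) $\sigma c$ is the last dart with tail $v$ in one turn around $F(\tau c)$ starting at $\tau c$.*

*Proof.* By maximality of $B$, every edge with both ends in $B$ belongs to $B$, and each component of $G-V(B)$ is attached to only one vertex of $B$.

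Follow $\phi$ from a dart of $B$ that has $f$ on its left and ends at $u$. The walk is periodic, so it uses a dart of $B$ again. Before that it can only make excursions from $u$ back to $u$. The next dart of $B$ therefore leaves $u$ and has $f$ on its left, so it is the next dart of the cycle around $f$. Thus the walk around $F$ is this cycle with closed excursions inserted.

Now take $f$ to be the face on the left of $\bar c$. The dart following $\bar c$ on its cycle is $\sigma c$, so $\sigma c$ belongs to $F(\bar c)=F(\tau c)$. The cycle passes through $v$ only once. This gives (b). It also shows that the darts after $\sigma c$ in the list of (a) have faces of $B$ other than $f$ on their left, which gives (a). ∎

For a bounded face $f$ of $B$, call the edge that carries the label of the corresponding face $F$ the *gate* of $f$.

**Lemma 2.** *The gates belong to $B$, and deleting them leaves a spanning tree $T$ of $B$.*

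*Proof.* The closure of $f$ is a polygon containing the boundary of $F$. Let $v$ be its lexicographically smallest point. The two cycle edges at $v$ both point forward from $v$, and $f$ occupies the angle between them. The lower one is therefore the smallest edge of $F$. So the gate of $f$ is the smallest edge of its cycle, and $f$ lies to the left of its forward dart.

The face across this gate lies to the right of that dart. If it is bounded, its own gate must be a different edge, and hence a strictly smaller one. Crossing gates repeatedly thus leads from any face to the outer face. The gates form a spanning tree of the dual of $B$, and by planar duality the remaining edges form a spanning tree of $B$. ∎

The edge of a dart $c$ of $B$ is a gate exactly when $\lambda(c)$ or $\lambda(\tau c)$ lies on that edge and differs from the label of the outer face.

Labels also identify the red elements. Let $f_1,f_2$ be the two faces of $B$ beside $w$. Their cycles, with $w$ removed, are paths from $s$ to $t$, so a red bond or site lies on both. Conversely, suppose a bond or non-terminal site lies on both. A closed curve through it, $f_1$, $w$ and $f_2$ then separates $s$ from $t$, so it is red. The two labels beside $w$ are computed once and stored.

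### 3.2 The tour

Start with $c$ equal to the dart of $w$ from $s$ to $t$, and repeat the following until $c$ returns to this value.

1. If $c$ is forward and is not a dart of $w$, report its bond. If $c$ is the smallest dart of $B$ leaving a non-terminal vertex, report that site. In either case report whether it is red.
2. If the edge of $c$ is a gate, replace $c$ by $\sigma c$. Otherwise move along the edge and replace $c$ by $\sigma\bar c$.

This is the walk around the tree $T$. It meets each dart of $B$ once and arrives at each vertex $v$ exactly $\deg_T(v)$ times.

On each arrival at a non-terminal vertex, we query the labels of all darts leaving it and keep them until we depart. By Lemma 1(a), they determine everything needed in both steps.

At a terminal the cache is not used. We obtain labels and $\sigma$ by walking around whole faces, using Lemma 1(b). Each face of $B$ passes through each terminal at most once, so these walks take total time $O(H)$.

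**Theorem 1.** *Let $h=1+\lfloor\log_bH\rfloor$. The algorithm lists every bond and site of the backbone exactly once and flags the red ones. It uses $O(h)$ words and time $O(bh^2H)$.*

With $b=2$ this gives $O(\log H)$ words and time $O(H\log^2H)$. On a graph with $n$ vertices, $b=\lceil n^\varepsilon\rceil$ gives $O(1/\varepsilon)$ words and time $O(\varepsilon^{-2}n^\varepsilon H)$.

*Proof.* Correctness was shown above. Every queried face counts in $H$, so costs are at most $H$ and at most $h$ lists are created. This gives the memory bound.

Let $N_j$ be the number of queries of cost greater than $b^j$. We claim that
$$N_j=O(H/b^j).\tag{1}$$
There are $O(H)$ queries in all. Given (1), the total number of rounds is therefore at most
$$O(H)+\sum_{j<h}b^{j+1}N_j=O(bhH).$$
Each round and each cache update takes time $O(h)$, so the time bound follows.

To prove (1), put $m=b^j$ and call a query *long* if its cost exceeds $m$. We may assume that there is one, so $m<H$. Cut each face that counts in $H$ and has length $\ell>m$ into $\lceil\ell/m\rceil$ *arcs* of at most $m$ consecutive darts. The number $S$ of arcs is at most $2H/m$, and every long query lies on an arc.

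When a long query is made, the previous two long queries are still in list $j$. Neither can lie on the same arc as the new one, since the cost would then be at most $m$. Split the long queries, in order of time, into $P=\lfloor N_j/3\rfloor$ consecutive triples. Each triple meets three distinct arcs.

We bound $P$ by planarity. Draw the following objects.

- Around each non-terminal vertex $v$ of $B$, draw a small closed disc $U_v$.
- Draw a simple closed curve $\gamma$ around $T$, at a distance much smaller than the disc radii. It follows the tour and crosses $U_v$ once for each arrival at $v$. Mark a point on $\gamma$ for each long query, inside the corresponding crossing and in order of time.
- For each arc, draw a curve inside its face, alongside its darts. For each of these darts whose tail $v$ has a disc, add a short spur to the rim of $U_v$ in the corner on the dart's left.

The figures representing the arcs can be drawn disjoint from one another, from $\gamma$, and from the interiors of the discs.

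For the $i$th triple, let $\gamma_i$ be the part of $\gamma$ from its first mark to its third. Let $X_i$ be the union of $\gamma_i$ with the discs of its three queries. Then $X_i$ is connected and touches the figures of three distinct arcs.

The curves $\gamma_i$ are pairwise disjoint. So two of the sets $X_i$ can meet only if the curve of one enters a disc of the other. A disc is crossed at most $\Delta$ times and each crossing holds at most $\Delta$ marks, so at most $\Delta^2$ of the curves $\gamma_i$ enter it. Hence at most $3\Delta^2P$ pairs of the sets $X_i$ intersect. By Turán's theorem we can select
$$P'\ge \frac{P}{6\Delta^2+1}$$
of them that are pairwise disjoint.

Contract each selected set and each arc curve to a point, keeping as edges the three spurs of each selected triple. This gives a simple bipartite planar graph with $P'+S$ vertices and $3P'$ edges. Euler's formula yields $3P'\le2(P'+S)$, so $P'\le2S$. Thus $N_j\le3P+2=O(H/m)$. ∎

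## 4. Results

Let $\Lambda=\{1,\dots,L\}^2$ carry the bonds of the square lattice, or of the triangular lattice obtained by adding one diagonal to each cell. The input gives each site a *rank*, through a uniformly random bijection from $\Lambda$ to $\{1,\dots,n\}$. Let $\omega_k$ be the set of sites of rank at most $k$. Let $k^*$ be the first $k$ for which $\omega_k$ joins the first column to the last.

For a set $\omega$ of occupied sites, place $s$ at $(0,L+1)$ and $t$ at $(L+1,L+1)$, and join them by $w$. Join $s$ to every site of the first column and $t$ to every site of the last, and include all bonds between occupied sites. Vacant sites of these two columns are leaves, so they do not affect the backbone.

Let $G(\omega)$ be the component containing $s$. It satisfies the assumptions of Section 2 with $\Delta=6$. It is never stored, since a step in $G(\omega_k)$ requires reading only a bounded number of ranks.

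**Theorem 2.** *Fix $\varepsilon\in(0,1)$ and consider the triangular lattice. There is a deterministic algorithm, using $O(1/\varepsilon)$ words of $O(\log L)$ bits, that for every input finds $k^*$ and lists the backbone of $\omega_{k^*}$ with its red bonds and sites. For every $K$ and all large $L$, its running time is at most $L^{7/4+\varepsilon}$ with probability at least $1-L^{-K}$. Its mean running time is $O(L^{7/4+\varepsilon})$.*

*The same bounds hold for listing the backbone of independent site percolation at $p_c$. On the square lattice, all these statements hold with $7/4$ replaced by a constant smaller than $2$.*

The algorithm locates $k^*$ by bisection, using the spanning test, and then makes one tour. The rest of this section bounds its running time.

### 4.1 Arm estimates

Write $P_p$ for independent site percolation at density $p$, and $|\cdot|$ for the maximum norm. A *crossing* of the annulus
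$$A(x;r,R)=\{y:r\le|y-x|\le R\}$$
is a path in it that joins its two boundaries. On the square lattice, vacant paths may also take diagonal steps. Consider two events in this annulus.

- $I(r,R)$: there are an occupied crossing and a vacant crossing. Equivalently, there is an occupied crossing but no occupied circuit around $x$.
- $D(r,R)$: there are two disjoint occupied crossings.

Let $\xi(p)$ be Kesten's integer-valued characteristic length, with $\xi(p_c)=\infty$. We use two published estimates, whose constants do not depend on $p$.

**(E1)** For $1\le r<R\le\xi(p)$,
$$P_p(I(r,R))+P_p(D(r,R))\le C(r/R)^\alpha .$$
On the triangular lattice this holds for every $\alpha<1/4$. On the square lattice it holds for some $\alpha\in(0,1)$.

**(E2)** The probability that $A(x;R,2R)$ has an occupied crossing when $p<p_c$, or a vacant crossing when $p>p_c$, is at most $Ce^{-cR/\xi(p)}$.

On the triangular lattice at $p_c$, the bound on $I$ is the two-arm exponent of Smirnov and Werner [12]. The inequality $P_{1/2}(D)\le P_{1/2}(I)$ follows from Reimer's inequality [13; 14, Sec. 2.3]. Arm probabilities for any colour sequence are comparable to their critical values below $\xi(p)$ [14, Sec. 6]. Estimate (E2) is the uniform exponential decay of [14, Sec. 7]. On the square lattice, (E1) follows from the Russo–Seymour–Welsh bounds below $\xi(p)$; these bounds and (E2) are in Ref. [15].

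Fix $0<\beta<\alpha$. For a large even integer $M$, define the annulus of *level* $j\ge0$ by
$$A_j(x)=A(x;2M^j,M^{j+1}).$$
Write $I_j(x)$ and $D_j(x)$ for the two events in it.

**Lemma 3.** *If $M$ is large enough, then for all $j$:*

*(a) $P_p(I_j(x))\le M^{-\beta}$ for every $p$;*

*(b) $P_p(I_j(x)\cup D_j(x))\le M^{-\beta}$ if $p\le p_c$ or $M^{j+1}\le\xi(p)$.*

*Proof.* Put $r=2M^j$, $R=M^{j+1}$ and $u=\max(r,\xi(p))$. If $R\le4u$, restrict the crossings to radius $\min(R,u)$. Then (E1) gives $P_p(I(r,R))\le C'(r/R)^\alpha$.

If $R>4u$, the event $I(r,R)$ implies both $I(r,u)$ and the crossing in (E2) between radii $R/2$ and $R$. These events are independent, the first being omitted if $u=r$. Hence
$$P_p(I(r,R))\le C'(r/u)^\alpha e^{-cR/(2u)}\le C''(r/R)^\alpha .$$

The event $D$ is increasing, so (E1) gives the same bound for it in both cases of (b). Finally, $r/R=2/M$ and $\beta<\alpha$, so a large $M$ absorbs the constants. ∎

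### 4.2 Total length of the faces

Let $d(x)$ be the largest $R$ such that the box of radius $R$ about $x$ lies in $\Lambda$.

**Lemma 4.** *Let $x$ be a site on the boundary of a face $F$ of $G(\omega)$. Consider the levels $j$ with $M^{j+1}\le d(x)$.*

*(a) If the boundary of $F$ contains a terminal, then $I_j(x)$ holds at all these levels.*

*(b) If it contains a vertex of $B$, then $I_j(x)\cup D_j(x)$ holds at all but at most one of them.*

*Proof.* Let $\rho$ be the greatest distance from $x$ to a vertex on the boundary of $F$. Put $\rho=\infty$ if that boundary contains a terminal.

Suppose $\rho>M^{j+1}$. The boundary walk then contains an occupied crossing of $A_j(x)$. An occupied circuit in this annulus would meet the crossing, and so would belong to $G(\omega)$. It would separate $x$ from another boundary vertex of $F$, which is impossible because $F$ is connected and avoids $G(\omega)$. So $I_j(x)$ holds. This proves (a).

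In case (b), suppose $\rho<2M^j$. Then some backbone site $y$ satisfies $|y-x|<2M^j$. The two halves of a self-avoiding path from $s$ through $y$ to $t$ give disjoint occupied crossings of $A_j(x)$. So $D_j(x)$ holds.

At most one level satisfies $2M^j\le\rho\le M^{j+1}$, which proves (b). ∎

We now count such sites. The argument is a version of the standard many-point bound for arm events [16].

**Lemma 5.** *Let $1\le R\le L$. Suppose each event $E_j(x)$ depends only on the sites of $A_j(x)$ and has $P_p$-probability at most $M^{-\beta}$ whenever $M^{j+1}\le R$. Let $N$ count the sites $x\in\Lambda$ for which $E_j(x)$ holds at all but at most one of the levels with $M^{j+1}\le\min(R,d(x))$. Then, for every positive integer $q$,*
$$\mathbb E_pN^q\le C_q\,(L^2R^{-\beta}\log L)^q .$$

*Proof.* Given sites $x_1,\dots,x_q$, put
$$\delta_i=\max\bigl\{1,\ \min(R,\,d(x_i),\,|x_i-x_1|,\dots,|x_i-x_{i-1}|)\bigr\}.$$
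Call $(i,j)$ *usable* if $M^{j+1}\le\delta_i$ and no $x_l$ satisfies $M^{j-1}\le|x_l-x_i|\le M^{j+2}$. Each $x_l$ excludes at most four levels. So at least $\log_M\delta_i-4q-1$ levels are usable for $i$.

The annuli of distinct usable pairs $(i,j)$ and $(l,j')$ are disjoint. To see this, assume $j\le j'$. Disjointness is clear if $|x_i-x_l|>M^{j'+2}$. Otherwise, usability of $(l,j')$ gives $|x_i-x_l|<M^{j'-1}$. This rules out $j=j'$, since the later of the two points would have $\delta<M^{j+1}$. For $j<j'$, the annulus $A_j(x_i)$ lies within distance $M^{j'}+M^{j'-1}<2M^{j'}$ of $x_l$, and so misses $A_{j'}(x_l)$.

There are at most $(1+\log_ML)^q$ choices of the exceptional levels. Summing over them and using independence, the probability that all $q$ sites are counted is at most
$$C_q(\log L)^q\prod_{i=1}^q\delta_i^{-\beta}.$$
Since $\beta<1$, for fixed $x_1,\dots,x_{i-1}$ we have
$$\sum_{x_i}\delta_i^{-\beta}\le L^2R^{-\beta}+\sum_{x\in\Lambda}\max(1,d(x))^{-\beta}+\sum_{l<i}\sum_{x\in\Lambda}\max(1,|x-x_l|)^{-\beta}\le CqL^2R^{-\beta}.$$
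Sum over $x_q,x_{q-1},\dots,x_1$ in this order. ∎

Call a probability *negligible* if it is $O(L^{-K})$ for every $K$, uniformly in the densities considered. Fix $\eta\in(0,1)$. Lemma 5 and Markov's inequality with large $q$ show that the event $N>L^{2+\eta}R^{-\beta}$ is negligible.

Faces whose boundaries contain at most $N$ sites in all have total length at most $6N+2(L+1)$. Lemmas 3 and 4 therefore give two bounds, each failing with negligible $P_p$-probability.

Taking $E_j=I_j$ and $R=L$ gives
$$\text{length of the outer face}\le L^{2-\beta+3\eta}\qquad\text{for every }p.\tag{2}$$
Taking $E_j=I_j\cup D_j$ and $R=L^{1-\eta}$ gives
$$H\le L^{2-\beta+3\eta}\qquad\text{if }p\le p_c\text{ or }\xi(p)\ge L^{1-\eta}.\tag{3}$$

### 4.3 The percolation threshold

The configurations examined by the algorithm depend on the sample, so we need these bounds for all relevant $k$ at once.

The law of $\omega_k$ is $P_{k/n}$ conditioned on having exactly $k$ occupied sites. Since $k$ is a mode of this binomial distribution, the conditioning event has probability at least $1/(n+1)$. For any set $\mathcal A$ of configurations, therefore,
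$$\Pr(\omega_k\in\mathcal A)\le(n+1)P_{k/n}(\mathcal A).\tag{4}$$

Call $k$ *late* if $k/n>p_c$ and $\xi(k/n)<L^{1-\eta}$. By (4) and a union bound, outside a negligible event, (2) holds for every $\omega_k$ and (3) holds for every $\omega_k$ with $k$ not late.

It remains to show that $k^*$ is not late. If $k^*=k$, then $\omega_{k-1}$ has a vacant path from top to bottom. Only one site changes at step $k$, so $\omega_k$ has a vacant path of vertical extent at least $(L-3)/2$. For large $L$, this path crosses $A(x;R,2R)$ for some $x\in\Lambda$, with $R=\lfloor L/8\rfloor$.

By (E2) and (4), summed over $x$ and over late $k$,
$$\Pr(k^*\text{ is late})\le Cn^2(n+1)e^{-c'L^\eta},$$
which is negligible.

### 4.4 CPU time

*Proof of Theorem 2.* Take $b=\lceil L^\eta\rceil$. Since $H=O(L^2)$ for every input, we have $h=O(1/\eta)$. Bisection and the spanning test use $O(1)$ words, so Theorem 1 gives correctness and the memory bound.

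Outside a negligible event, each of the $O(\log L)$ spanning tests takes time $O(L^{2-\beta+3\eta})$. By Theorem 1 and Section 4.3, the tour takes time $O(\eta^{-2}L^{2-\beta+4\eta})$.

On the triangular lattice, choose $\eta=\varepsilon/6$, $\beta=1/4-\eta$, and $\alpha$ between $\beta$ and $1/4$. The total time is then $O(\eta^{-2}L^{7/4+5\eta})$, which is at most $L^{7/4+\varepsilon}$ for large $L$. The worst-case time is $O(\eta^{-2}L^{2+\eta})$, so the negligible event does not affect the bound on the mean.

At density $p_c$ no bisection is needed, and (3) applies directly. On the square lattice, the same argument with $\beta=\alpha/2$ gives the exponent $2-\alpha/2+\varepsilon$. ∎

The memory bound counts working memory and excludes the read-only input. The input need not be generated in advance. One can draw each rank when it is first read, uniformly among the unused values, and keep the drawn ranks in a search tree. This produces an exactly distributed sample from scratch, with both mean time and mean total storage $O(L^{7/4+\varepsilon})$.

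The threshold $k^*/n$, the number of red bonds and the backbone mass are the three observables used in Ref. [1] to estimate critical exponents. All three are obtained within the bounds of Theorem 2. The backbone itself has dimension $1.6433\ldots$ [17], so the time exponent of a listing algorithm can be lowered by at most about $0.107$. Closing this gap remains open.
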